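\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ve}{\overrightarrow{e}}
\newcommand{\ev}{\overleftarrow{e}}
\newcommand{\vf}{\overrightarrow{f}}
\newcommand{\fv}{\overleftarrow{f}}
\newcommand{\Dt}{D_B^{\mathrm{trail}}}
\newcommand{\Dp}{D_B^{\mathrm{path}}}
\newcommand{\ltrail}{\lambda_B^{\mathrm{trail}}}
\newcommand{\lpath}{\lambda_B^{\mathrm{path}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\title[A short proof of the structure theorem for bidirected graphs]{A short proof of the structure theorem for rooted connectivity in bidirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abrishami, Bowler, Jo\'o, Reich and Tao showed that the rooted connectivity of a clean bidirected graph is described by a directed graph, obtained by contracting the edges that can be reached from the root in both directions.

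We give a short, self-contained proof of the edge version and the vertex version of their theorem. It rests on one observation: after deleting an edge that can be reached in only one direction, every vertex that is still reachable is reachable with the same signs as before. The proof uses no maximal subgraph, blossom shrinking or auxiliary graph.
\end{abstract}

\maketitle

\section{Introduction}

In a \emph{bidirected graph}, every edge carries a sign $+$ or $-$ at each of its two ends, and a trail that arrives at a vertex with one sign has to leave it with the other. Directed graphs are the case in which each edge has one sign of each kind. The notion goes back to Kotzig~\cite{Kotzig} and to Edmonds and Johnson~\cite{EJ}, and it is closely tied to matching theory.

Connectivity in bidirected graphs behaves badly in general. Bowler, Ghorbani, Gut, Jacobs and Reich~\cite{BGGJR} showed that Menger's theorem fails, but that it can be restored by a \emph{cleanness} condition, which forbids returning to the starting point. Abrishami, Bowler, Jo\'o, Reich and Tao~\cite{ABJRT} explained this by a structure theorem. Fix a root $r$. Call an edge \emph{directable} if trails from $r$ traverse it in exactly one direction, and \emph{undirectable} if they traverse it in both. Every component of undirectable edges that avoids $r$ is entered by a single directable edge, and from this edge all its vertices and edges can be reached inside the component, with either sign and in either direction. Contracting the components yields a directed graph which, under the cleanness condition, determines the edge-connectivities from $r$. A second version of the theorem does the same for vertex-connectivity.

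The single-entrance phenomenon has a long history. For alternating trails it appears in the work of Gallai~\cite{Gallai} and Tutte~\cite{Tutte} on factors; Tutte calls the components \emph{bicursal}. Related descriptions of reachability are given by Goldberg and Karzanov~\cite{GK} for skew-symmetric graphs, by Bhattacharya, Peled and Srinivasan~\cite{BPS} for edge-coloured graphs, and by Kita~\cite{Kita} and Seb\H{o}~\cite[Theorem~2.3]{Sebo} for bidirected graphs. The counterpart for matchings is the Gallai--Edmonds theorem. It has short proofs, such as Kotlov's~\cite{Kotlov} from Hall's theorem and an extremal choice, but using it here would also require a translation from trails to matchings and back.

The direct proofs that we know build a component up from its entrance. In~\cite{BPS} this is done by growing a forest of blossoms, following Edmonds~\cite{Edmonds}. In~\cite{ABJRT} one takes a maximal edge set that can be traversed in both directions from a fixed entering edge, and shows in five claims that it is the whole component. The component of the root is then handled by an auxiliary graph. The vertex version needs a second auxiliary graph and further extremal arguments \cite[Lemmas~7.1 and~7.4]{ABJRT}.

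In this paper we prove both versions without building anything up. The edge version, which is the main result of~\cite{ABJRT}, consists of Theorems~\ref{thm:edge} and~\ref{thm:edge-conn}. The vertex version consists of Theorems~\ref{thm:vertex} and~\ref{thm:vertex-conn}. We obtain it without the path-reachability hypothesis of \cite[Theorem~8.6]{ABJRT}.

\subsection{Overview of the proof}
Delete a directable edge $f$. If a vertex $v$ can still be reached, then it can be reached with every sign that was possible before. To see this, follow a surviving trail to $v$ until it first meets the part of the old trail that comes after $f$. The signs allow us to continue along the old trail either forwards or backwards. Going backwards would traverse $f$ in the wrong direction, so we can go forwards.

The vertices of a component can be reached with both signs. So if one of them remains reachable without $f$, then so do its neighbours, and hence the whole component remains reachable with both signs. If $f$ points into the component, this lets us traverse $f$ backwards. Thus an entering edge lies on \emph{every} trail from the root to the component, and so it is unique. The required trails inside the component are now just terminal segments of trails from the root.

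Switching between two trails at their first meeting is a standard device, used for instance in \cite{ABJRT,BGGJR}. Showing that a classification of vertices survives a deletion is in the spirit of the Stability Lemma of Lov\'asz and Plummer~\cite[Section~3.2]{LP}. Our contribution is the reduction of each version of the theorem to a single such switch. We have not seen this argument elsewhere, but we have not compared it in detail with the proofs in \cite{Gallai,Tutte} or with the sketch in~\cite{Sebo}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation. We prove the edge version in Section~\ref{sec:edge} and the vertex version in Section~\ref{sec:vertex}. No outside result is used. References to~\cite{ABJRT} in these sections only identify the statements being reproved.

\section{Preliminaries and Notation}\label{sec:prelim}

Our terminology follows~\cite{ABJRT}. Throughout, $B$ is a finite loopless multigraph with a root $r$ and with a sign $\sigma(e,v)\in\{+,-\}$ for every edge $e$ and each endpoint $v$ of $e$. The two orientations of an edge $e$ are written $\ve$ and $\ev$; each runs from its \emph{tail} to its \emph{head}.

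A \emph{trail} is a sequence $v_0\ve_1v_1\dots\ve_nv_n$ in which the edges $e_i$ are distinct, $\ve_i$ runs from $v_{i-1}$ to $v_i$, and $\sigma(e_i,v_i)\neq\sigma(e_{i+1},v_i)$ for $0<i<n$. It is \emph{trivial} if $n=0$, and otherwise it \emph{arrives} with sign $\sigma(e_n,v_n)$. We write $T^{-1}$ for the reverse of a trail $T$, and $S\circ T$ for a concatenation. A \emph{path} is a trail whose vertices are distinct. An \emph{almost path} is a trail in which $v_0,\dots,v_{n-1}$ are distinct.

Trails are named after their ends. Thus an $x$--$(v,\alpha)$~trail starts at $x$ and arrives at $v$ with sign~$\alpha$, and an $\vf$--$\ve$~trail has first edge $\vf$ and last edge $\ve$. An \emph{$r$-trail} is a trail that starts at $r$ and does not have $r$ as an internal vertex. All $r$--$v$, $r$--$(v,\alpha)$ and $r$--$\ve$~trails are understood to be $r$-trails. Initial segments of $r$-trails are again $r$-trails. An \emph{$r$-path} is a path that starts at $r$, and $B$ is \emph{path-reachable} if each of its edges lies on an $r$-path.

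\section{The edge-decomposition}\label{sec:edge}

An edge is \emph{trail-undirectable} if both of its orientations occur on $r$-trails, and \emph{trail-directable} if exactly one does. That orientation is then its \emph{natural orientation}, and the head and tail of the edge refer to it. Every orientation with tail $r$ forms an $r$-trail on its own, so $r$ is not the head of any trail-directable edge. The \emph{trail-undirectable components} are the connected components of the undirected graph formed by the trail-undirectable edges and their endpoints.

Call a vertex $v$ \emph{open} in $B$ if $v=r$ or if $B$ contains an $r$--$(v,\alpha)$~trail for both signs $\alpha$.

\begin{lemma}\label{lem:open}
The endpoints of a trail-undirectable edge are open. Every edge incident with an open vertex lies on an $r$-trail.
\end{lemma}
\begin{proof}
Let $v$ be an endpoint of an edge $e$. Both statements are clear for $v=r$, so let $v\ne r$. An $r$-trail that enters $v$ along $e$ arrives there with sign $\sigma(e,v)$, and one that leaves $v$ along $e$ has just arrived with sign $-\sigma(e,v)$. This proves the first statement. For the second, an $r$--$(v,-\sigma(e,v))$~trail either contains $e$ or can be extended by it.
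\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:delete-edge}
Let $f$ be a trail-directable edge and let $v\neq r$. If $B$ contains an $r$--$(v,\alpha)$~trail $T$ and $B-f$ contains an $r$--$v$~trail $Q$, then $B-f$ contains an $r$--$(v,\alpha)$~trail.
\end{lemma}
\begin{proof}
We may assume that $T$ uses $f$, necessarily in its natural orientation $\vf$. Let $S$ be the possibly trivial segment of $T$ after $\vf$; it avoids $r$ and ends in $v$. Let $Q'$ be the segment of $Q$ up to its first vertex $w$ on $S$. Then $Q'$ is nontrivial and shares no edge with $\vf\circ S$. Cut at an occurrence of $w$ on $S$ to write $\vf\circ S=T_1\circ T_2$.

If $Q'$ and $T_1$ arrived at $w$ with opposite signs, then $Q'\circ T_1^{-1}$ would be an $r$--$\fv$~trail, which is impossible. So they arrive with the same sign, and $Q'\circ T_2$ is an $r$--$(v,\alpha)$~trail in $B-f$.
\end{proof}

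We can now describe the components, as in \cite[Lemma~3.1 and Corollary~3.2]{ABJRT}.

\begin{theorem}\label{thm:edge}
Let $C$ be a trail-undirectable component of $B$. If $r\notin V(C)$, then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} exactly one trail-directable edge $f$ has its head in $C$, and every $r$-trail that meets $C$ contains its natural orientation $\vf$;
\item\label{b} every edge $e$ with both endpoints in $C$ is trail-undirectable, and for each orientation $\ve$ there is an $\vf$--$\ve$~trail whose edges other than $f$ lie in $C$;
\item\label{c} for every $w\in V(C)$ and each sign $\alpha$ there is an $\vf$--$(w,\alpha)$~trail whose edges other than $f$ lie in~$C$.
\end{enumerate}
If $r\in V(C)$, then no trail-directable edge has its head in $C$, and \ref{b} and \ref{c} hold with $r$-trails contained in $C$ in place of trails starting with $\vf$, where $w\neq r$ in \ref{c}.
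\end{theorem}
\begin{proof}
Both cases follow from one claim.

\begin{claim}
If a trail-directable edge $f$ has its head $c$ in $C$, then no $r$-trail of $B-f$ meets $C$.
\end{claim}

Suppose that $v\in V(C)$ lies on an $r$-trail of $B-f$. By Lemma~\ref{lem:open}, $v$ is open in $B$, so by Lemma~\ref{lem:delete-edge} it is open in $B-f$. By Lemma~\ref{lem:open} applied to $B-f$, its neighbours in $C$ also lie on $r$-trails of $B-f$. As $C$ is connected, all its vertices are therefore open in $B-f$. Since $c\neq r$, there is an $r$--$(c,-\sigma(f,c))$~trail in $B-f$. Extending it by $f$ traverses $f$ against its natural orientation. This contradiction proves the claim.

If $r\in V(C)$, then the trivial $r$-trail meets $C$, so there is no edge $f$ as in the claim. If $r\notin V(C)$, take any $r$-trail that meets $C$ and stop it at its first vertex in $C$. Its last edge $f$ has exactly one endpoint in $C$, so $f$ is trail-directable with head in $C$. By the claim, every trail-directable edge with head in $C$ lies on the stopped trail, and so it equals $f$. This proves \ref{a}.

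An edge with both endpoints in $C$ lies on an $r$-trail by Lemma~\ref{lem:open}, and it is not trail-directable by the previous paragraph. So it is trail-undirectable and belongs to $C$. Finally, an $r$-trail can enter $V(C)$ from outside only along $\vf$, and not at all if $r\in V(C)$. Hence an $r$-trail that ends in $C$ stays in $C$ after $\vf$, or throughout if $r\in V(C)$. Applying this to an $r$--$\ve$~trail gives \ref{b}. Applying it to an $r$--$(w,\alpha)$~trail, which exists by Lemma~\ref{lem:open}, gives \ref{c}.
\end{proof}

The rest of this section translates Theorem~\ref{thm:edge} into the directed model of \cite[Lemmas~3.3--3.14]{ABJRT}. By a \emph{part} we mean a trail-undirectable component, or a single vertex that lies in no such component. The \emph{base} of a single vertex is that vertex. The base of a component is $r$ if it contains $r$, and the head of its edge $f$ otherwise. By Theorem~\ref{thm:edge}, the bases are precisely $r$, the heads of the trail-directable edges, and the vertices outside the components. They are called \emph{trail-solid} in~\cite{ABJRT}.

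The \emph{trail-skeleton} $\Dt$ is the directed graph obtained by contracting every part to its base and keeping only the trail-directable edges, in their natural orientations. In it, $r$ has in-degree zero and every other base of a component has in-degree one.

\begin{lemma}\label{lem:sign}
Let $v\neq r$. All trail-directable edges with head $v$ have the same sign at $v$. If $v$ is open, then it lies in a trail-undirectable component. If $v$ is a base, then all $r$--$v$~paths arrive with the same sign.
\end{lemma}
\begin{proof}
We may assume that some $r$-trail meets $v$. Stop it at its first visit to $v$, where it arrives with sign $\alpha$, say. Any edge with sign $-\alpha$ at $v$ can be appended to it. So if an $r$-trail enters $v$ along an edge with sign $-\alpha$, that edge is trail-undirectable. This gives the first two statements. If $v$ is a base, then every $r$--$v$~path ends in a trail-directable edge by Theorem~\ref{thm:edge}\ref{a}, so the third statement follows from the first.
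\end{proof}

\subsection{Transferring trails to and from the trail-skeleton}
Let $T$ be an $r$-trail of $B$. Its trail-undirectable edges run within parts. So its trail-directable edges, taken in order, form a directed trail $o(T)$ in $\Dt$ from $r$ to the base of the part in which $T$ ends. Every directed trail from $r$ arises in this way:

\begin{lemma}\label{lem:lift}
For every directed $r$--$x$~trail $S$ in $\Dt$ there is an $r$--$x$~trail $T$ in $B$ with $o(T)=S$. If $S$ is a path and $B$ is path-reachable, then $T$ can be chosen to be a path.
\end{lemma}
\begin{proof}
Let $S=x_0\ve_1x_1\dots\ve_nx_n$, where we may assume $n\geq1$. For each $i$ choose an $r$--$\ve_i$~trail $T_i$ in $B$. Let $L_i$ be the longest trail without trail-directable edges such that $T_i$ ends with $L_i\circ\ve_i$. Then $L_i$ lies in the part of $x_{i-1}$. It starts at $r$ or at the head of a trail-directable edge, hence at a base, hence at $x_{i-1}$. Put
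\[
T:=L_1\circ\ve_1\circ L_2\circ\ve_2\circ\dots\circ L_n\circ\ve_n .
\]
For $i\geq2$ we have $x_{i-1}\neq r$, so in $T_i$ the segment $L_i$ is preceded by a trail-directable edge with head $x_{i-1}$. By Lemma~\ref{lem:sign}, this edge has the same sign at $x_{i-1}$ as $e_{i-1}$. Thus the signs alternate along $T$. By the in-degrees noted above, $S$ visits $r$ and each base of a component at most once. So $T$ repeats no edge and does not return to $r$, and clearly $o(T)=S$.

If $S$ is a path and $B$ is path-reachable, choose every $T_i$ to be a path. Then the $L_i$ are paths in distinct parts, none of which contains $x$. So $T$ is a path.
\end{proof}

\subsection{Edge-disjointness and connectivity}
We call $B$ \emph{edge-clean} if it has no nontrivial $r$--$r$~trail. An edge at $r$ is trail-undirectable exactly when it is the last edge of such a trail. So $B$ is edge-clean if and only if $r$ lies in no trail-undirectable component.

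Let $\ltrail(r,x)$ and $\lpath(r,x)$ be the maximum numbers of edge-disjoint $r$--$x$~trails and $r$--$x$~paths in $B$. For a directed graph $D$, let $\lambda_D(r,x)$ be the maximum number of edge-disjoint directed $r$--$x$~paths.

\begin{theorem}\label{thm:edge-conn}
Let $B$ be edge-clean, let $D=\Dt$ and let $x\in V(B)\setminus\{r\}$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item two $r$-trails $T$ and $T'$ are edge-disjoint if and only if $o(T)$ and $o(T')$ are;
\item if $x\in V(D)$, then $\ltrail(r,x)=\lambda_D(r,x)$;
\item if $x$ lies in a trail-undirectable component, then $\ltrail(r,x)=1$.
\end{enumerate}
If $B$ is path-reachable, then \textup{(b)} and \textup{(c)} also hold for $\lpath$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:edge}\ref{a}, two $r$-trails that meet the same trail-undirectable component share a trail-directable edge. This gives (a) and the upper bound in (c). For the lower bound, any edge of the component at $x$ lies on an $r$-trail, and on an $r$-path if $B$ is path-reachable.

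For (b), the map $o$ sends edge-disjoint $r$--$x$~trails to edge-disjoint directed $r$--$x$~trails, each of which contains a directed $r$--$x$~path. So $\lpath(r,x)\leq\ltrail(r,x)\leq\lambda_D(r,x)$. Conversely, Lemma~\ref{lem:lift} lifts edge-disjoint directed $r$--$x$~paths to $r$--$x$~trails of $B$, and to paths if $B$ is path-reachable. These are edge-disjoint by~(a).
\end{proof}

\section{The vertex-decomposition}\label{sec:vertex}

We now run the same argument with a deleted vertex in place of a deleted edge. An orientation of an edge is \emph{reachable} if it occurs on an almost path starting at $r$. An edge is \emph{undirectable} if both of its orientations are reachable. It is \emph{directable} if exactly one is, and then that \emph{natural orientation} defines its head and tail. The \emph{undirectable components} are formed from the undirectable edges as before. A vertex $v\neq r$ is \emph{plain} if for some sign $\alpha$ there is no $r$--$(v,\alpha)$~path. Let $\Pi_B$ be the set of plain vertices.

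A nontrivial path ending in $u$ contains only one edge at $u$. Hence, for an orientation $\ve$ with tail~$u$,
\begin{equation}\label{eq:reach}
\ve\text{ is reachable}\iff u=r\text{ or there is an $r$--$(u,-\sigma(e,u))$~path.}
\end{equation}

\begin{lemma}\label{lem:plain}
If $v$ is the head of a directable edge, then $v$ is plain and all directable edges with head $v$ have the same sign at $v$. Every vertex outside $\Pi_B\cup\{r\}$ lies in an undirectable component.
\end{lemma}
\begin{proof}
Let $e$ be directable with head $v$. By \eqref{eq:reach} applied to the reverse orientation, $v\neq r$ and every $r$--$v$~path arrives with sign $\sigma(e,v)$. Such a path exists, because $v$ lies on an almost path starting at $r$. This proves the first statement. If $v\notin\Pi_B\cup\{r\}$, then there is an $r$--$v$~path. Its last edge is not directable by the first statement, so it is undirectable.
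\end{proof}

\begin{lemma}\label{lem:delete-vertex}
Let $p$ be plain and let $v\notin\{r,p\}$. If $B$ contains an $r$--$(v,\alpha)$~path $T$ and $B-p$ contains an $r$--$v$~path $Q$, then $B-p$ contains an $r$--$(v,\alpha)$~path.
\end{lemma}
\begin{proof}
We may assume that $T$ passes through $p$. Let $S$ be its segment from $p$ to $v$, and let $Q'$ be the segment of $Q$ up to its first vertex $w$ on $S$. Then $w\notin\{r,p\}$. Cut at $w$ to write $S=T_1\circ T_2$.

If $Q'$ and $T_1$ arrived at $w$ with opposite signs, then $Q'\circ T_1^{-1}$ would be an $r$--$p$~path arriving with the sign with which $T$ leaves $p$. As $T$ enters $p$ with the other sign, $p$ would not be plain. So they arrive with the same sign, and $Q'\circ T_2$ is the required path.
\end{proof}

The following theorem contains \cite[Corollary~8.3]{ABJRT}.

\begin{theorem}\label{thm:vertex}
Every undirectable component $C$ contains exactly one vertex $c$ of $\Pi_B\cup\{r\}$, and every $r$-path that meets $C$ meets it first in $c$.
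\end{theorem}
\begin{proof}
We first show that if $p\in V(C)$ is plain, then no $r$-path of $B-p$ meets $C$. Let $U$ be the set of vertices of $C$ that lie on $r$-paths of $B-p$, and suppose that $U\neq\emptyset$. Since $p\notin U$, some edge $e$ of $C$ joins a vertex $u\in U$ to a vertex $v\notin U$. By \eqref{eq:reach} and Lemma~\ref{lem:delete-vertex}, $B-p$ contains an $r$--$u$~path, trivial if $u=r$, that can be extended by $e$. As $v\notin U$, the extension is a path and does not lie in $B-p$. So $v=p$, and we have an $r$--$(p,\sigma(e,p))$~path. By \eqref{eq:reach} applied to the other orientation of $e$, there is also an $r$--$(p,-\sigma(e,p))$~path. This contradicts that $p$ is plain.

Now take any $r$-path that meets $C$ and stop it at its first vertex $c$ in $C$. Then $c$ is $r$ or the head of a directable edge, so $c\in\Pi_B\cup\{r\}$ by Lemma~\ref{lem:plain}. The stopped path contains $r$ and, as just shown, every plain vertex of $C$. So $c$ is the only vertex of $C$ in $\Pi_B\cup\{r\}$.
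\end{proof}

From now on, a \emph{part} is an undirectable component or a single vertex that lies in no such component. By Lemma~\ref{lem:plain} and Theorem~\ref{thm:vertex}, every part contains exactly one vertex of $\Pi_B\cup\{r\}$, which we call its \emph{base}. The \emph{skeleton} $\Dp$ is obtained by contracting every part to its base and keeping only the directable edges, in their natural orientations. Its vertex set is $\Pi_B\cup\{r\}$. It may have loops, which play no role.

We call $B$ \emph{clean} if it has no nontrivial $r$--$r$~almost path. As in the edge case, this says that $r$ lies in no undirectable component. Let $\kappa_B(r,x)$ be the maximum number of internally vertex-disjoint $r$--$x$~paths in $B$, and define $\kappa_D(r,x)$ likewise for a directed graph $D$.

\begin{theorem}\label{thm:vertex-conn}
Let $B$ be clean and let $D=\Dp$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
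\item $\kappa_B(r,x)=\kappa_D(r,x)$ for every $x\in V(D)\setminus\{r\}$;
\item $\kappa_B(r,x)=1$ for every $x\in V(B)\setminus V(D)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), let $P$ be an $r$--$x$~path in $B$. Its directable edges form a directed $r$--$x$~trail $o(P)$ in $D$, which visits the bases of exactly those parts that $P$ meets. The vertices of $o(P)$ are $r$ and the heads of these edges. They are distinct vertices of $P$, so $o(P)$ is a path whose internal vertices are internal vertices of $P$. Moreover, the part of $r$ is a single vertex, and $P$ meets the part of $x$ only in $x$ by Theorem~\ref{thm:vertex}. So every internal vertex of $P$ lies in a part whose base is an internal vertex of $o(P)$.

It follows that two $r$--$x$~paths $P$ and $P'$ share an internal vertex if and only if $o(P)$ and $o(P')$ do. It also follows that $P=o(P)$ whenever $o(P)$ has no internal vertex, so distinct internally disjoint paths have distinct images.

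To finish (a), we show that every directed $r$--$x$~path $x_0\ve_1x_1\dots\ve_nx_n$ in $D$ is an image under $o$. Choose an $r$--$\ve_i$~almost path $T_i$ for each $i$, and let $L_i$ be the longest path without directable edges such that $T_i$ ends with $L_i\circ\ve_i$. As in the proof of Lemma~\ref{lem:lift}, now using Lemma~\ref{lem:plain}, each $L_i$ starts at $x_{i-1}$ and lies in its part, and the signs alternate along $L_1\circ\ve_1\circ\dots\circ L_n\circ\ve_n$. The parts of $x_0,\dots,x_n$ are distinct, so this is an $r$--$x$~path with the required image.

For (b), there is an $r$--$x$~path since $x$ is not plain. By Theorem~\ref{thm:vertex}, every such path contains the base of the part of $x$. This base is not $x$, and it is not $r$ since $B$ is clean. Hence $\kappa_B(r,x)=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABJRT}
T.~Abrishami, N.~Bowler, A.~Jo\'o, F.~Reich and Q.~Tao, \emph{A structure theorem for rooted connectivity in bidirected graphs}, arXiv:2509.23394 (2025).

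\bibitem{BPS}
A.~Bhattacharya, U.~N.~Peled and M.~K.~Srinivasan, \emph{Alternating reachability}, arXiv:math/0511675 (2005).

\bibitem{BGGJR}
N.~Bowler, E.~Ghorbani, F.~Gut, R.~W.~Jacobs and F.~Reich, \emph{Menger's theorem in bidirected graphs}, arXiv:2306.01921 (2023).

\bibitem{Edmonds}
J.~Edmonds, \emph{Paths, trees, and flowers}, Canad. J. Math. \textbf{17} (1965), 449--467.

\bibitem{EJ}
J.~Edmonds and E.~L.~Johnson, \emph{Matching: a well-solved class of integer linear programs}, Combinatorial Structures and their Applications, Gordon and Breach, 1970, 89--92.

\bibitem{Gallai}
T.~Gallai, \emph{On factorisation of graphs}, Acta Math. Acad. Sci. Hungar. \textbf{1} (1950), 133--153.

\bibitem{GK}
A.~V.~Goldberg and A.~V.~Karzanov, \emph{Path problems in skew-symmetric graphs}, Combinatorica \textbf{16} (1996), 353--382.

\bibitem{Kita}
N.~Kita, \emph{Constructive characterization for bidirected analogue of critical graphs I: Principal classes of radials and semiradials}, arXiv:2001.00083 (2020).

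\bibitem{Kotlov}
A.~Kotlov, \emph{Short proof of the Gallai--Edmonds structure theorem}, arXiv:math/0011204 (2000).

\bibitem{Kotzig}
A.~Kotzig, \emph{On the theory of finite graphs with a linear factor I} (in Slovak), Mat.-Fyz. \v{C}asopis Slovensk. Akad. Vied \textbf{9} (1959), 73--91.

\bibitem{LP}
L.~Lov\'asz and M.~D.~Plummer, \emph{Matching Theory}, North-Holland, 1986.

\bibitem{Sebo}
A.~Seb\H{o}, \emph{Matchings: source, goal and faithful companion}, arXiv:2602.03966 (2026).

\bibitem{Tutte}
W.~T.~Tutte, \emph{The factors of graphs}, Canad. J. Math. \textbf{4} (1952), 314--328.

\end{thebibliography}

\end{document}
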